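\documentclass[envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\PI}{\ensuremath{\mathcal{P}_1}}
\newcommand{\PII}{\ensuremath{\mathcal{P}_2}}
\newcommand{\DirFWP}{\mathsf{DirFixWP}}
\newcommand{\FWP}{\mathsf{FixWP}}
\newcommand{\DirBWP}{\mathsf{DirBndWP}}
\newcommand{\BWP}{\mathsf{BndWP}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\Req}{\mathsf{Req}}
\newcommand{\Cnt}{\mathsf{Cnt}}
\newcommand{\Go}{\mathsf{Go}}
\newcommand{\Back}{\mathsf{Back}}
\newcommand{\Ans}{\mathsf{Ans}}

\title{Window parity games: faster algorithms and tight lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Window parity games, introduced by Bruy\`ere, Hautem and Randour, strengthen parity games with a time bound $\lambda$. With $n$ dimensions and priorities up to $d$, their algorithm takes $\bigO(|V|^2(d\lambda)^{2n})$ time. We solve one-dimension games in $\bigO(d\,|V|\,|E|)$ time for every $\lambda$, which also improves the bound known for finitary parity games. For $n$ dimensions we locate the exponent of the problem, as a function of $s=\max\{|E|,\lambda\}$, up to an additive constant. Time $\bigO(s^{2n+2})$ suffices, and for $n\geq 3$ time $\bigO(s^{2n-3-\varepsilon})$ does not. This lower bound is \emph{unconditional} and holds on random-access machines. If circuit satisfiability requires exhaustive search, the exponent is exactly $3$ in one dimension, and exactly $2n+1$ for the direct variant in $n$ dimensions. We also obtain tight bounds on memory.
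\end{abstract}

\section{Introduction}

\paragraph{\bf Parity games with time bounds.} In reactive synthesis, a system \PI{} and its environment \PII{} play on a finite graph $(V,E)$. A parity objective treats odd priorities as requests and smaller even priorities as responses, but sets no deadline. Bruy\`ere, Hautem and Randour~\cite{BHR} added deadlines using the windows of~\cite{CDRR}. The \emph{direct fixed window parity} objective $\DirFWP$ asks that every position start a segment of at most $\lambda$ vertices whose least priority is even. The \emph{fixed} objective $\FWP$ tolerates finitely many failures. The \emph{bounded} objectives $\DirBWP$ and $\BWP$ quantify $\lambda$ existentially. As shown in~\cite{BHR}, $\BWP$ is the finitary parity objective of~\cite{CHH}.

\paragraph{\bf Known bounds.} The central result of~\cite{BHR} is that fixed games are $\sf P$-complete in one dimension and $\sf EXPTIME$-complete when the number $n$ of dimensions is part of the input. The algorithms run in $\bigO(|E|(d\lambda)^n)$ time for $\DirFWP$ and in $\bigO(|V|^2(d\lambda)^{2n})$ time for $\FWP$. In terms of the \emph{size} $s=\max\{|E|,\lambda\}$, these bounds are $\bigO(s^{2n+1})$ and $\bigO(s^{4n+2})$. We ask for the true exponents.

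\begin{table}
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|c|c|}
\hline
 & known upper bound & new upper bound & lower bound\\
\hline\hline
time, $\FWP$, $n=1$ & $|V|^2d^2\lambda^2$ & $d|V|\min\{|E|,\lambda|V|\}$ & $(d|V||E|)^{1-\varepsilon}$ $(\dagger)$\\
time, $\BWP$, $n=1$ & $|V|^2|E|$ & $d|V||E|$ & \\
time, $\FWP$ & $s^{4n+2}$ & $s^{2n+2}$ & $s^{2n-3-\varepsilon}$; \ $s^{2n+1-\varepsilon}$ $(\dagger)$\\
time, $\DirFWP$ & $s^{2n+1}$ & & $s^{2n-3-\varepsilon}$; \ $s^{2n+1-\varepsilon}$ $(\dagger)$\\
\hline
memory of \PI, fixed, $n=1$ & $d\lambda$ & $d/2$ & $d/2$ \cite{BHR}\\
memory of \PII, fixed & $(d\lambda)^n$ & & $(d\lambda)^n$\\
\hline
\end{tabular}
\medskip
\caption{Worst-case bounds for constant $n$, up to constant factors (the value $d/2$ is exact). Known bounds are from~\cite{BHR,CHH}. Entries marked $(\dagger)$ assume the circuit satisfiability hypothesis.}
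\label{tab}
\end{table}

\paragraph{\bf Our contributions.} Table~\ref{tab} summarizes the results.
\begin{enumerate}
\item One-dimension $\FWP$ games are solvable in $\bigO(d|V|\min\{|E|,\lambda|V|\})$ time, and finitary parity games in $\bigO(d|V||E|)$ time (Theorem~\ref{thm:one}). The fixed and bounded games agree as soon as $\lambda\geq|V|$ (Proposition~\ref{prop:threshold}). This threshold is optimal and replaces the $\frac d2|V|$ of~\cite{BHR}.
\item Unless circuit satisfiability can be decided exponentially faster than by exhaustive search, our bound $d|V||E|$ is optimal on sparse graphs, up to subpolynomial factors. So is the bound $|E|(d\lambda)^n$ for the direct variant, for every $n$ (Theorem~\ref{thm:multi}).
\item \textbf{Without any hypothesis}, the exponent of $n$-dimension games lies between $2n-3$ and $2n+2$ (Theorem~\ref{thm:multi}). Both bounds are for the word RAM.
\item In one dimension, the worst-case memory of \PI{} is exactly $d/2$. That of \PII{} is $\Theta((d\lambda)^n)$ in $n$ dimensions, provided that $n=1$ or $d\leq\lambda$.
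\end{enumerate}

\paragraph{\bf Comparison.} For priorities in $\{0,1\}$, that is, for bounded B\"uchi games, Chatterjee, Henzinger, Kale and Svozil~\cite{CHKS} obtained $\bigO(\lambda|V|^2)$ time. Theorem~\ref{thm:one} extends this to all priority functions, and improves it when $|E|=o(\lambda|V|)$. The algorithm combines the outer loop of~\cite{CHH,CDRR} with the search for small winning sets in sparse subgraphs of~\cite{CH,CHL,CHKS}. The added ingredient is that a small winning set needs only a small window.

Unconditional polynomial lower bounds for games, derived from the time hierarchy, go back to Adachi, Iwata and Kasai~\cite{AIK}. Balasubramanian and Majumdar~\cite{BM} recently obtained explicit exponents for pushdown problems on multitape Turing machines, using circuits whose gate names can be edited in place. Our plan is similar, but to match the algorithms we must simulate random access. For this we use the idea of Heath, Kolesnikov and Ostrovsky~\cite{HKO} and of Heath~\cite{Heath}: a cyclic circuit can route read-once memory requests through a permutation network. We need a very uniform version of their simulation, which we prove in full.

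Some gaps remain. For $\FWP$ with $n\geq2$, a factor $s$ separates the upper bound from the conditional lower bound. In one dimension we do not prove optimality on dense graphs, for $\BWP$, or for $\FWP$ with $\lambda$ much smaller than $|V|$. The last case includes co-B\"uchi games.

\paragraph{\bf Other related work.} Window parity objectives were extended to timed games in~\cite{MRS21,MRS22}. Recent preprints give polynomial algorithms for ordinary parity games, with much larger exponents; see~\cite{Comin}. Refutations of the exponential time hypotheses for formulas of bounded clause width have also been announced. They are not known to give a $(2-\varepsilon)^\nu$ algorithm even for unrestricted CNF formulas in $\nu$ variables~\cite{KPSXZ}, and our hypothesis concerns arbitrary circuits.

\paragraph{\bf Outline.} Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:cores} describes the structure of winning sets. Section~\ref{sec:one} gives the upper bounds in one dimension. Section~\ref{sec:multi} treats any number of dimensions and contains the lower-bound constructions.

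\section{Preliminaries}\label{sec:prelim}

\paragraph{\bf Game structures and strategies.} We write $[N]=\{0,\dots,N-1\}$. A \emph{game structure} $G=(V_1,V_2,E)$ is a finite directed graph on $V=V_1\uplus V_2$ in which every vertex has a successor. At a vertex of $V_i$, player $\mathcal P_i$ selects the next vertex. The resulting infinite path is a \emph{play}. A finite-memory strategy has a finite set of memory states, one of which is initial. The current state and vertex determine the move and the next state. The \emph{winning set} of an objective consists of the vertices from which \PI{} can enforce it. All objectives below are Borel, so \PII{} can enforce the complement from every other vertex.

A set $U$ is a \emph{trap} if each vertex of $U\cap V_1$ has a successor in $U$ and each vertex of $U\cap V_2$ has all its successors in $U$. The \emph{attractor} of a set is the set of vertices from which \PI{} can force a visit to it. He can do so without memory. If $U$ is a trap or the complement of an attractor, it induces a game structure $G[U]$.

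\paragraph{\bf Window parity objectives.} Let $p\colon V\to\{0,\dots,d\}$, where $d$ is even and $2\leq d\leq|V|+1$. In a play $u_0u_1\dots$, the \emph{window} at position $j$ \emph{closes} at the first $j'\geq j$ such that $\min\{p(u_j),\dots,p(u_{j'})\}$ is even. Its \emph{length} is $j'-j+1$, or $\infty$ if it never closes. The minimum is then attained at $j'$, so \emph{windows are nested}: every window at a position between $j$ and $j'$ has closed by $j'$.

A window is \emph{$\lambda$-bad}, or just \emph{bad}, if its length exceeds $\lambda$. The objective $\DirFWP(\lambda)$ asks for no bad window, and $\FWP(\lambda)$ for finitely many. Their unions over all $\lambda\geq1$ are $\DirBWP$ and $\BWP$. In an \emph{$n$-dimension} game there are priority functions $p_1,\dots,p_n$, and the objective must hold for each of them. Throughout, $n$ is a constant. We use the following consequence of the product construction of~\cite{BHR}.

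\begin{theorem}[\cite{BHR}]\label{thm:BHR}
The winning set of an $n$-dimension $\DirFWP(\lambda)$ game can be computed in $\bigO(|E|(d\lambda)^n)$ time. For both $\DirFWP(\lambda)$ and $\FWP(\lambda)$, $\bigO((d\lambda)^n)$ memory states suffice for either player.
\end{theorem}

\paragraph{\bf Model of computation.} Algorithms run on a deterministic word RAM with the usual instructions and with word length logarithmic in the time bound. We use the \emph{time hierarchy}: for rationals $0<\kappa'<\kappa$, some language is decidable in time $\bigO(2^{\kappa\ell})$ on inputs of length $\ell$, but not in time $\bigO(2^{\kappa'\ell})$. This is the diagonalization of Cook and Reckhow~\cite{CR}. It applies because a universal program simulates each program on $\bigO(\ell)$-bit words with slowdown $\poly(\ell)$.

The \emph{circuit satisfiability hypothesis} states that for no $\varepsilon>0$ can the satisfiability of a Boolean circuit $C$ with $\nu$ inputs be decided in time $2^{(1-\varepsilon)\nu}\poly(|C|)$.

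\section{The structure of winning sets}\label{sec:cores}

\subsection{Decomposition into cores}

A \emph{$\lambda$-core} of $G$ is a non-empty trap $D$ such that \PI{} wins $\DirFWP(\lambda)$ in $G[D]$ from every vertex. The direct objectives are closed under taking suffixes, so a winning strategy never leaves the winning set. Hence the winning set of $\DirFWP(\lambda)$ is the largest $\lambda$-core, or is empty if there is none. The next lemma holds for every $n$ and follows a scheme used in~\cite{CHH,CDRR}.

\begin{lemma}\label{lem:peel}
Let $H_0=G$. While $H_i$ has a $\lambda$-core, choose any one $D_i$, and obtain $H_{i+1}$ by removing its attractor $A_i$ in $H_i$. Then the winning set of $\FWP(\lambda)$ is $\bigcup_iA_i$.
\end{lemma}

\begin{proof}
In $A_i$, let \PI{} attract the play to $D_i$ and then follow a winning strategy of $G[D_i]$. A move of \PII{} from $A_i$ that is not available in $H_i$ leads to some $A_j$ with $j<i$. This happens finitely often, so the play eventually stays in one core and has finitely many bad windows.

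Let $H$ be the final structure. \PI{} cannot leave it. Since it has no $\lambda$-core, \PII{} can force a bad window inside $H$ from each of its vertices. A bad window is witnessed after finitely many steps, so he can repeat this forever.\qed
\end{proof}

\subsection{Small cores have short windows}

In one dimension, the nested attractors used for finitary parity in~\cite{CHH} close every window without repeating a vertex.

\begin{lemma}\label{lem:short}
Let $H$ be a one-dimension game structure with $k$ vertices. Suppose that from each vertex $v$, \PI{} can force a visit to an even priority at most $p(v)$. Then he wins $\DirFWP(k)$ from every vertex. In particular, every $\lambda$-core $D$ is a $\min\{\lambda,|D|\}$-core.
\end{lemma}

\begin{proof}
For even $e$, let $X_e$ be the set of vertices of even priority at most $e$. Let $e(v)$ be the least $e$ such that $v$ is in the attractor of $X_e$. Thus $e(v)\leq p(v)$. Let $r(v)$ be the number of steps that \PI{} needs to force a visit to $X_{e(v)}$. When $r(v)>0$, he can ensure that the pair $(e,r)$ decreases lexicographically in the next step.

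Play in this way, and start from any position. Within $k-1$ steps the play reaches a vertex $w$ with $r(w)=0$. For the first such $w$, the priority $p(w)$ is even, and $p(w)\leq e(w)\leq e(u)\leq p(u)$ for every vertex $u$ met on the way. So the window has closed.\qed
\end{proof}

\begin{proposition}\label{prop:threshold}
In one dimension, for all $\lambda\geq|V|$, the objectives $\FWP(\lambda)$ and $\BWP$ have the same winning set, and so do their direct variants. The threshold $|V|$ is optimal.
\end{proposition}

\begin{proof}
It suffices to treat $\lambda=|V|$. The winning set of $\DirBWP$ is a trap to which Lemma~\ref{lem:short} applies. This settles the direct case. For the other case, apply Lemma~\ref{lem:peel}. By Lemma~\ref{lem:short}, the final structure has no $\lambda'$-core for any $\lambda'$. There \PII{} forces a $\lambda'$-bad window for $\lambda'=1,2,\dots$ in turn, which defeats $\BWP$. Finally, a cycle with one priority $0$ and all other priorities $1$ has infinitely many windows of length $|V|$.\qed
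\end{proof}

\section{One-dimension games}\label{sec:one}

Lemma~\ref{lem:peel} lets us remove any core, so we look for a small one first. By Lemma~\ref{lem:short}, a core with at most $k$ vertices can be found with window size at most $k$. We double $k$ until the search succeeds, and charge its cost to the vertices removed.

\begin{theorem}\label{thm:one}
Consider a one-dimension game and any $\lambda\geq1$.
\begin{enumerate}
\item The winning set of $\FWP(\lambda)$ can be computed in $\bigO(d\,|V|\min\{|E|,\lambda|V|\})$ time.
\item The winning set of $\BWP$ can be computed in $\bigO(d\,|V|\,|E|)$ time.
\item For $\DirFWP(\lambda)$ and $\FWP(\lambda)$, $d/2$ memory states suffice for \PI{}. As a function of $d$, this is optimal.
\end{enumerate}
\end{theorem}

\begin{proof}
$(a)$ Let $H$ be the current structure in Lemma~\ref{lem:peel}. We maintain its successor lists and its lists of predecessors in $V_1$ and in $V_2$, together with their lengths. Computing and removing attractors then costs $\bigO(|E|)$ in total.

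For $k\geq1$, let $U_k$ consist of the vertices of $H$ that have at most $k$ predecessors in $V_1$ and, if they belong to $V_2$, at most $k$ successors. Both counts are taken in $H$. Scanning these short lists gives all edges inside $U_k$, and all edges leaving $U_k\cap V_2$, in $\bigO(\min\{|E|,k|V|\})$ time. Within the same time we find the largest trap $Z_k\subseteq U_k$ of $H$, by repeatedly deleting vertices that violate the definition of a trap. We then use Theorem~\ref{thm:BHR} to compute the winning set $W_k$ of $\DirFWP(\min\{k,\lambda\})$ in $H[Z_k]$. With $\mu=\min\{|E|,\lambda|V|\}$, all this costs
\[
\bigO(d\cdot\min\{k,\lambda\}\cdot\min\{|E|,k|V|\})\subseteq\bigO(dk\mu).
\]

If $W_k\neq\emptyset$, it is a $\lambda$-core of $H$. Conversely, let $D$ be a $\lambda$-core of $H$ whose attractor has at most $k$ vertices. The attractor contains all $V_1$-predecessors of $D$ and all successors of $D\cap V_2$. Hence $D\subseteq U_k$, so $D\subseteq Z_k$, and Lemma~\ref{lem:short} gives $D\subseteq W_k$.

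We try $k=1,2,4,\dots$ until $W_k\neq\emptyset$ or $k\geq|V|$. Suppose that the first success is at $k$. Then the attractor of $W_k$ has more than $k/2$ vertices, since otherwise the previous attempt would have succeeded. The attempts together cost $\bigO(dk\mu)$, which is $\bigO(d\mu)$ per removed vertex. If all attempts fail, $H$ has no $\lambda$-core and we stop. This last search costs $\bigO(d|V|\mu)$. Item~1 follows, and Proposition~\ref{prop:threshold} gives Item~2.

\medskip
$(b)$ For Item~3, the memory states are the odd priorities, and $d-1$ is initial. Let $D$ be a $\lambda$-core. For $v\in D$ and odd $c$, consider the minimum of $c$ and of the priorities seen from $v$ on, including $p(v)$. Let $\dist(v,c)$ be the least number of steps within which \PI{} can force this minimum to become even in $G[D]$, or $\infty$ if he cannot. At vertex $v$ with memory $c$, the strategy acts as follows.
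\begin{itemize}
\item If $0<\dist(v,c)<\infty$, the new memory is $c'=\min\{c,p(v)\}$, which is odd. \PI{} ensures that the next vertex $v'$ satisfies $\dist(v',c')<\dist(v,c)$.
\item Otherwise the new memory is $d-1$, and \PI{} stays in $D$.
\end{itemize}
Call a position \emph{fresh} if it is entered with memory $d-1$. From any memory state, a fresh position is eventually reached. Consider one, at vertex $v$. If $p(v)$ is even, its window closes at once, and in both cases above the next position is fresh. If $p(v)$ is odd, then $\dist(v,d-1)<\lambda$. The distance decreases and reaches $0$ exactly when the window closes, and the next position is again fresh. As windows are nested, no window at or after a fresh position is bad.

This proves the direct case. The cores in Lemma~\ref{lem:peel} are disjoint and attractors need no memory, so the same states serve for $\FWP(\lambda)$. Games in which \PI{} needs $d/2$ states are given in~\cite[Section~4.2]{BHR}.\qed
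\end{proof}

\section{Multi-dimension games}\label{sec:multi}

\paragraph{\bf Overview.} The next theorem includes the case $n=1$. There, Item~2 with $\eta=1$ matches the bound $d|V||E|$ of Theorem~\ref{thm:one}. For every $n$, Item~2 matches the time bound of Theorem~\ref{thm:BHR}.

\begin{theorem}\label{thm:multi}
Fix $n\geq1$ and $\varepsilon>0$, and consider $n$-dimension games. Items~2--4 hold for both $\DirFWP(\lambda)$ and $\FWP(\lambda)$, from a given initial vertex.
\begin{enumerate}
\item The winning set of $\FWP(\lambda)$ can be computed in $\bigO(|V||E|(d\lambda)^n)$ time.
\item Let $\delta\in[0,1]$ and $\eta\in(0,1]$ be rational, with $\delta\leq\eta$ if $n\geq2$. Under the circuit satisfiability hypothesis, games of size at most $s$ with $d\leq2s^\delta$ and $\lambda\leq s^\eta$ cannot be solved in time $\bigO(s^{1+n(\delta+\eta)-\varepsilon})$.
\item There are games with $\bigO((d+\lambda)\log(d\lambda))$ edges that \PII{} wins, but only with $\Omega((d\lambda)^n)$ memory states. Up to constant factors, $d$ and $\lambda$ can be prescribed freely, subject to $d\leq\lambda$ if $n\geq2$.
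\item If $n\geq3$, no algorithm solves all games of size $s$ in time $\bigO(s^{2n-3-\varepsilon})$.
\end{enumerate}
\end{theorem}

Item~1 follows from Lemma~\ref{lem:peel} and at most $|V|$ applications of Theorem~\ref{thm:BHR}. We prove Items~2 and~3 in Section~\ref{sec:circuit} and Item~4 in Section~\ref{sec:uncond}.

In the constructions, vertices belong to \PI{} and have priority $d$ in each dimension unless stated otherwise. This priority has no effect on pending windows. The \emph{sink} is an absorbing vertex with priority $1$ in all dimensions. As in~\cite{CDRR,BHR}, we let \PII{} restart the game, so that one construction serves both variants.

\subsection{Lower bounds from circuits}\label{sec:circuit}

\paragraph{\bf The game.} \PI{} commits to an assignment through the priorities and ages of the pending windows. The players then evaluate a circuit down to a literal, and \PI{} must reveal an assignment that satisfies this literal. Priorities prevent lies in one direction and deadlines prevent lies in the other. The only lies left increase a checksum, and this cannot go on forever. Offsetting a monotone quantity by a delay is familiar from lower bounds for dynamic shortest paths~\cite{RZ}.

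Let $F,I,J$ be powers of two with $I\geq2$. An \emph{assignment} is a tuple
\[
(f,j_1,\dots,j_n,i_1,\dots,i_n)\in[F]\times[J]^n\times[I]^n,
\]
read as a string of $\nu_0$ bits. A \emph{layered circuit} $\Phi$ consists of AND and OR gates over the literals of these bits, such that all paths from the output to a literal have the same number $h$ of nodes. Let $|\Phi|$ be its number of wires.

\begin{lemma}\label{lem:circuit}
From $\Phi$ one can build a game with $d=2FJ$, $\lambda=\Theta(I+J+h)$ and $\bigO(F(I+J)\nu_0+|\Phi|)$ edges, in time linear in this last bound. If $\Phi$ is satisfiable, \PI{} wins $\DirFWP(\lambda)$. Otherwise he loses $\FWP(\lambda)$.
\end{lemma}

\begin{proof}
Let $N=n^2I+1$, $\lambda=N+n(J+4)+h$ and $c(f,j)=2((F-1-f)J+j)$. The initial vertex $v_0$ leads to vertices $t_{f,r}$, for $f\in[F]$ and $0\leq r\leq nN$. All these vertices have priority $0$ in every dimension. A vertex $w$ of \PII{} has a self-loop and an edge to $v_0$. A \emph{pass} from $t_{f,r}$ has five phases.
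\begin{enumerate}
\item \PI{} chooses $\tau_1>\dots>\tau_n\geq1$ with sum $r$, by walking through $\tau_1$ vertices. The $\tau_m$-th vertex from the end \emph{opens} dimension $m$: it has priority $d-1$ there.
\item For $m=1,\dots,n$, he chooses $j_m\in[J]$ by leaving a path after $j_m+1$ vertices. He then visits a vertex of priority $c(f,j_m)+1$ in dimension $m$.
\item The play descends $\Phi$ from the output, with \PII{} owning the AND gates. At the literal reached, \PI{} chooses $f'\in[F]$.
\item For $m=1,\dots,n$, he chooses $j'_m\in[J]$ by leaving a path after $J-j'_m$ vertices. The next vertex belongs to \PII{}, who either continues through one further vertex or \emph{challenges}. A challenge visits a vertex with priority $c(f',j'_m)$ in dimension $m$ and $0$ in the others, and then $w$.
\item \PI{} chooses $1\leq\theta_1<\dots<\theta_n$ with sum at most $nN$, by walking through $\theta_n$ vertices. The $\theta_m$-th has priority $0$ in dimension $m$. The pass ends in $t_{f',r'}$, where $r'=nN-\sum_m\theta_m$.
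\end{enumerate}
Phases 1 and 5 each need only one counter bounded by $nN$, a number of dimensions, and a flag marking the special vertices. In Phase~1 the counter starts at $r$. Each vertex subtracts the number of dimensions opened so far, including by itself. The phase can end when all dimensions are open and the counter is $0$. In Phase~5 the counter starts at $0$, and each vertex adds the number of dimensions that have not seen their $0$ before it. So the final value is $\sum_m\theta_m$, and the value at the $\theta_m$-th vertex is
\[
r_m=\theta_1+\dots+\theta_{m-1}+(n-m+1)\theta_m .
\]

The \emph{revealed assignment} is $(f',j'_1,\dots,j'_n,i_1,\dots,i_n)$, where $i_m=\lfloor r_m/n\rfloor\bmod I$. Each component is visible in a single vertex selected by \PI{}. Every literal has its own copy of Phases 4 and 5, from which we delete the vertices whose component contradicts the literal. Vertices left without a successor lead to the sink. The number of edges is as claimed.

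Without a challenge, the window opened in Phase~1 in dimension $m$ closes in Phase~5 and has length
\[
\tau_m+\sum_l(j_l+2)+h+\sum_l(J-j'_l+2)+\theta_m .
\]
This is at most $\lambda$ if and only if
\begin{equation}\label{eq:deadline}
\tau_m+\theta_m+\sum_l(j_l-j'_l)\leq N .
\end{equation}
Call the choices after the circuit \emph{honest} if $f'=f$, $j'_m=j_m$ and $\theta_m=N-\tau_m$ for all $m$. This requires $\tau_1<N$. In that case we say that \PI{} has \emph{committed} to the assignment that the honest choices would reveal.

He can commit to any assignment. Indeed, as $\theta_m$ runs through $nI$ consecutive values, $r_m$ grows in steps between $1$ and $n$, so $i_m$ takes every value in $[I]$. Choosing $\theta_1,\dots,\theta_n$ in turn gives the desired $i_1,\dots,i_n$ with $\theta_n\leq n^2I<N$. He then takes $\tau_m=N-\theta_m$ and $r=\sum_m\tau_m$.

\medskip
$(a)$ Suppose that $\Phi$ is satisfiable. \PI{} always commits to the same satisfying assignment, stays on true gates, and is honest. The literal reached is true, so its copy allows the honest choices. Then \eqref{eq:deadline} holds and the pass returns to $t_{f,r}$. A challenge closes all pending windows no later than Phase~5 would have. By nesting, no window is bad.

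\medskip
$(b)$ Suppose that $\Phi$ is unsatisfiable. If \PI{} has committed to an assignment, \PII{} stays on gates that are false under it, so the honest choices are unavailable. If he has not, they do not exist.

If $c(f',j'_m)>c(f,j_m)$ for some $m$, then \PII{} challenges. The window in dimension $m$ stays open. He loops $\lambda$ times on $w$, which makes it bad, and returns to $v_0$.

Otherwise $f'\geq f$, and if $f'=f$ then $j'_m\leq j_m$ for all $m$. Suppose that the pass ends without a bad window and that $(f',r')\leq(f,r)$ lexicographically. Then $f'=f$ and $r'\leq r$. Summing \eqref{eq:deadline} over $m$ gives
\[
(r-r')+n\sum_l(j_l-j'_l)\leq0 .
\]
All terms are non-negative, so they vanish and \eqref{eq:deadline} is tight for every $m$. Thus the choices were honest, a contradiction.

Hence each pass reaches the sink, produces a bad window, or strictly increases $(f,r)$. The last case cannot occur forever without interruption, so there are infinitely many bad windows.\qed
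\end{proof}

\paragraph{\bf Lower bound on complexity.} We split the inputs of a circuit into groups, as in~\cite{Williams}. One group is enumerated by copies of the circuit, and the others by the game.

\begin{proof}[of Theorem~\ref{thm:multi}, Item~2]
Let $C$ have $\nu$ inputs. Put $\gamma=1+n(\delta+\eta)$, $X=2^{\nu/\gamma}$ and $\rho=\min\{\delta,\eta\}$. Round $X$, $X^{\delta-\rho}$, $X^\eta$, $X^\rho$ up to powers of two $K,F,I,J$. Then $KF(IJ)^n\geq2^\nu$. After adding dummy inputs, we may view $C$ as a function of an assignment $\xi$ and of some $u\in[K]$. Let $\Phi(\xi)=\bigvee_{u\in[K]}C(\xi,u)$.

Push negations to the inputs, replace constants by $x\vee\neg x$ or $x\wedge\neg x$, and insert unary gates. This makes $\Phi$ layered, with $h=\bigO(|C|)$ and $|\Phi|=\bigO(K|C|^2)$. We have $F(I+J)=\bigO(X)$, $\lambda=\bigO(X^\eta+|C|)$ and $d=\bigO(X^\delta)$, with $d=2$ if $\delta=0$. So the game of Lemma~\ref{lem:circuit} meets the constraints for some $s=X\cdot\poly(|C|)$. An algorithm with the stated running time would decide the satisfiability of $C$ in time $(X+X^{\gamma-\varepsilon})\poly(|C|)$. Since $\gamma>1$, this contradicts the hypothesis.\qed
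\end{proof}

\begin{remark}
For $n=F=J=1$, \PII{} never needs to challenge. We can then delete the challenges and $w$, and replace priority $2$ by $1$. So the hypothesis excludes time $\bigO(s^{2-\varepsilon})$ already for the bounded B\"uchi games of~\cite{CHKS}.
\end{remark}

\paragraph{\bf Lower bound on memory.} A very small circuit already forces \PII{} to remember the whole assignment.

\begin{proof}[of Theorem~\ref{thm:multi}, Item~3]
Apply Lemma~\ref{lem:circuit} to $\Phi=\bigvee_b(x_b\wedge\neg x_b)$, where $x_b$ ranges over the $\nu_0$ bits. Here $h=3$, and \PII{} wins both variants. Fix a finite-memory strategy of \PII{}. When the play enters the output gate in memory state $\mu$, the strategy determines one literal of each AND gate. Let $\xi_\mu$ be the assignment that falsifies all these literals.

Suppose that some assignment $\xi$ differs from every $\xi_\mu$. Then \PI{} can always commit to $\xi$ and select a bit on which $\xi$ and the current $\xi_\mu$ differ. The literal reached is true under $\xi$, so he can be honest, and no window is ever bad. Hence a winning strategy has at least $F(IJ)^n$ states.

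For $d\leq\lambda$, take $F=1$, $J=\Theta(d)$ and $I=\Theta(\lambda)$. For $n=1$ and $d>\lambda$, take $I=J=\Theta(\lambda)$ and $F=\Theta(d/\lambda)$.\qed
\end{proof}

\subsection{An unconditional lower bound}\label{sec:uncond}

We simulate an arbitrary RAM computation in three steps: by a game on a short tape, then by a game on unreliable counters, and finally by a window parity game that stores two counters per dimension.

\paragraph{\bf From random access to a short tape.} A \emph{tape game} has a finite control and a tape of $L$ bits, initially zero. A control state is a choice among successor states by one of the players, an instruction that tests or sets a specified bit, or the state $\bot$. \PII{} wins if and only if $\bot$ is reached. The point of the next lemma is that $L$ is close to the logarithm of the running time, with no constant factor lost.

\begin{lemma}\label{lem:ram}
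Fix a RAM program that runs in time $\bigO(2^{\kappa\ell})$ on inputs of length $\ell$, and an integer $k>\kappa$. For each sufficiently long input $z\in\{0,1\}^\ell$, one can build in time $\poly(\ell)$ a tape game with $L=k\ell$ bits that \PII{} wins if and only if the program accepts $z$.
\end{lemma}

\begin{proof}
Let $T=2^{L-1}$. All circuits in this proof can be built in time $\poly(\ell)$.

\medskip
$(a)$ \emph{Reading each record once.} Place the memory words at the leaves of a complete binary tree of depth $\bigO(\ell)$. A walker carries $z$, the processor state and the name of its current node. It crosses one edge per step and performs each memory access by a round trip from the root. Once the program halts, it keeps moving and retains the answer. For large $\ell$, fewer than $T$ steps are needed.

Let $u_t$ be the node visited at time $t\in[T]$. Let $a(t)$ be the time of the previous visit to $u_t$, or $T+t$ if there is none. The map $a\colon[T]\to[2^L]$ is injective. The \emph{record} $R_t$ has $\bigO(\ell)$ bits. It contains the state of the walker and the content of $u_t$ after step $t$, the next node, and the time of the last visit, if any, to each neighbor of $u_t$. For $T\leq x<2T$, let $R_x$ be blank.

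The record $R_0$ and the value $a(0)=T$ are explicit. For $t>0$, one circuit computes $a(t)$ from $t$ and $R_{t-1}$, and another computes $R_t$ from $t$, $R_{t-1}$ and $R_{a(t)}$. To see the latter, note that since its previous visit to $u_t$, or since the start, the walker has stayed on the side of $u_{t-1}$ in the tree. So only the time stored for that neighbor changes.

\medskip
$(b)$ \emph{Routing from $t$ to $a(t)$.} For $0\leq j\leq L$, define the $L$-bit number $P_j(t)$ as follows. Its top $j$ bits are those of $a(t)$. Its other bits count the times $t'<t$ for which $a(t')$ has these same top $j$ bits. The count fits because $a$ is injective. Each $P_j$ is injective, $P_0(t)=t$, and $P_L(t)=a(t)$.

For $j<L$, let $b_j(t)$ be the $(j+1)$-th bit of $a(t)$ from the top. For $0\leq i\leq L$, let $P_{j,i}(t)$ take its lowest $i$ bits from $P_{j+1}(t)$ and the others from $P_j(t)$. We claim that the map $t\mapsto(b_j(t),P_{j,i}(t))$ is injective. If $t'<t$ have the same image, then $a(t')$ and $a(t)$ share their top $j+1$ bits. Therefore
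\[
0<P_{j+1}(t)-P_{j+1}(t')\leq P_j(t)-P_j(t'),
\]
since these differences count the times in $\{t',\dots,t-1\}$ whose images under $a$ share $j+1$ top bits, respectively $j$ top bits, with $a(t)$. But the first difference is a multiple of $2^i$ and the second is less than $2^i$, a contradiction.

\medskip
$(c)$ \emph{Local rules.} A \emph{cell} $A[x]$ has a type $A$ and an address $x\in[2^L]$. We specify intended contents, writing $b=b_j(t)$:
\begin{align*}
\Rec[x]&=R_x, & \Req_j[P_j(t)]&=a(t), & \Go_{j,i,b}[P_{j,i}(t)]&=(a(t),P_{j+1}(t)),\\
\Cnt_j[P_j(t)]&=(c_0,c_1), & \Ans_j[P_j(t)]&=R_{a(t)}, & \Back_{j,i,b}[P_{j,i}(t)]&=R_{a(t)}.
\end{align*}
Here $j\leq L$ for $\Req$ and $\Ans$, and $j<L$ otherwise. The number $c_\beta$ counts the $t'<t$ such that $a(t')$ starts with the top $j$ bits of $a(t)$ followed by $\beta$. By $(b)$, these contents are well defined. All other cells are meant to stay empty. Starting from empty cells, we apply the following rules.
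\begin{itemize}
\item Fill $\Rec[0]$, $\Req_0[0]$, and $\Rec[x]$ for $x\geq T$ outright. For $0<x<T$, compute $\Req_0[x]$ from $\Rec[x-1]$, and compute $\Rec[x]$ from $\Rec[x-1]$ and $\Ans_0[x]$.
\item Suppose that $\Req_j[x]$ is filled. If the lowest $L-j$ bits of $x$ are zero, set $\Cnt_j[x]=(0,0)$. Otherwise obtain $\Cnt_j[x]$ from $\Cnt_j[x-1]$ by counting the request in $\Req_j[x-1]$.
\item Compute $\Go_{j,0,b}[x]$ from $\Req_j[x]$ and $\Cnt_j[x]$, where $b$ is the $(j+1)$-th top bit of the request. Copy $\Go_{j,i,b}[x]$ to $\Go_{j,i+1,b}[x']$, where $x'$ is $x$ with its bit of weight $2^i$ replaced by that of the stored destination. Copy the request in $\Go_{j,L,b}[x]$ to $\Req_{j+1}[x]$.
\item If $\Req_L[x]$ is filled, copy $\Rec[x]$ to $\Ans_L[x]$. If $\Go_{j,L,b}[x]$ is filled, copy $\Ans_{j+1}[x]$ to $\Back_{j,L,b}[x]$. If $\Go_{j,i,b}[x]$ is filled, copy $\Back_{j,i+1,b}[x']$ to $\Back_{j,i,b}[x]$, with $x'$ as above. Copy $\Back_{j,0,b}[x]$ to $\Ans_j[x]$.
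\end{itemize}
Each rule produces an intended content from intended contents, so no cell receives anything else. Moreover, all intended cells get filled, by induction on $t$. Indeed, the request of time $t$ travels forward using only cells of time $t$ and of earlier times. It finds $\Rec[a(t)]$ filled, and the answer travels back and yields $\Rec[t]$.

Split each rule that involves $x'$ according to whether $x'=x$. We obtain $\poly(\ell)$ rules of the following form. A rule fills a cell $A[x]$ from at most three \emph{premises}. Each premise has a fixed type, and its address is $x$, or $x-1\bmod 2^L$, or $x$ with one fixed bit flipped. A circuit reads $x$ and the premises. It outputs the new content and a \emph{guard} bit that says whether the rule applies. Each address change can be carried out in place on the tape with $\bigO(L)$ control states.

\medskip
$(d)$ \emph{The game.} An \emph{assertion} of \PII{} states that a cell $A[x]$ gets filled and that a specified bit of it has a specified value. The address $x$ is on the tape, and everything else is in the control. The game begins by writing $T-1$ and asserting that $\Rec[T-1]$ indicates acceptance.

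To defend an assertion, \PII{} names a rule for $A$. \PI{} may question a premise. The tape then changes to its address, and \PII{} asserts a value for its first bit. Alternatively, \PI{} may question that the guard is $1$, or question the asserted output bit. The players then descend the circuit. At each gate, \PII{} announces input values that justify the claimed value, and \PI{} selects one of them. At a bit of a premise, the tape is updated and the claim becomes the new assertion. At a constant or a bit of $x$, the claim is checked: the game moves to $\bot$ if it is correct, and loops forever otherwise.

If an assertion is true, \PII{} wins by naming the rule that first filled the cell and announcing true values. Each new assertion then concerns a cell filled earlier. Conversely, suppose that he can force $\bot$ from an assertion, and use induction on the number of moves he needs. Since he wins when any premise is questioned, all premises of his rule get filled. By induction, every claim about a circuit input that his strategy can reach is correct. Going up the circuit, the guard is $1$ and the output bit is as asserted. So the assertion is true.\qed
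\end{proof}

\paragraph{\bf From the tape to lossy counters.} A pending window can check a claimed value in one direction only. This suggests the following model. A \emph{lossy game} has counters with range $[M]$ and given initial values. It has choice states and a state $\bot$ as before. An instruction reads the value $x$ of a specified counter, adds a constant $\Delta$ with $|\Delta|<M$, and branches on $x$. If $x+\Delta\notin[M]$, it goes to $\bot$. Before every step, \PI{} may lower any of the counters. We detect such losses by keeping the total constant, a known device for lossy counter machines~\cite{Sch}.

\begin{lemma}\label{lem:lossy}
For constant $k$, a tape game with $k\ell$ bits and $\poly(\ell)$ states can be turned, in time $2^\ell\poly(\ell)$, into a lossy game with the same winner, $k+1$ counters, $M\leq k2^\ell$ and $\poly(\ell)$ states.
\end{lemma}

\begin{proof}
Let $S=k(2^\ell-1)$ and $M=S+1$. The first $k$ counters hold the tape in blocks of $\ell$ bits, and the last one starts at $S$. A bit is tested by an instruction with $\Delta=0$. To set a bit of weight $2^i$, we first test it. If it must change, we add $\pm2^i$ to its block and $\mp2^i$ to the last counter. Between simulated steps, the counters therefore sum to $S$ minus the total loss.

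Before each simulated step, \PII{} may start an audit. The audit sets all tape bits to zero as above and reads the last counter. It loops forever if the value is $S$, and goes to $\bot$ otherwise. If \PI{} never lowers a counter, the simulation is exact and he passes any audit. After a loss, \PII{} wins by auditing at the next opportunity, because the last counter is at most the sum, which is below $S$.\qed
\end{proof}

\paragraph{\bf From lossy counters to windows.} Each dimension but the last stores one counter in the pending priority and one in the moment at which its window is renewed. The second encoding resembles the wrapping of clocks in~\cite{HKPV}. The last dimension is temporary storage. It ensures that no vertex has to remember two large numbers, which keeps the graph linear in $M$.

\begin{lemma}\label{lem:window}
Let $n\geq3$. From a lossy game with $2n-2$ counters and $Q$ states, one can build in time $\bigO(Q^2M)$ an $n$-dimension game with $\bigO(Q^2M)$ edges, $d=2M$ and $\lambda=\bigO(M)$. If \PI{} wins the lossy game, he wins $\DirFWP(\lambda)$. Otherwise he loses $\FWP(\lambda)$.
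\end{lemma}

\begin{proof}
For each dimension $m$ there is a vertex $w_m$ of \PII{}, with a self-loop and an edge to the initial vertex. It has priority $d$ in dimension $m$ and $0$ in the others. We use three building blocks.
\begin{itemize}
\item To \emph{write} $x\in[M]$ in dimension $m$ is to visit one vertex with $p_m=2x+1$.
\item To \emph{read} dimension $m$ takes two vertices. At the first, \PI{} selects $x'\in[M]$. The second has $p_m=2x'$ and belongs to \PII{}, who may continue or \emph{exit} to $w_m$.
\item To \emph{wait} $t$ is to traverse $t$ vertices without choices.
\end{itemize}
In each dimension, reads and writes will alternate. The window at a write of $x$ closes at the next read in that dimension if and only if $x'\leq x$.

Name the counters $x_m,y_m$, for $1\leq m<n$. A \emph{round} simulates one step from a state $q$. It starts with one vertex, at which the owner of $q$ selects the next state if $q$ is a choice state. Then come \emph{slots} $m=1,\dots,n-1$. Let $\Delta_x,\Delta_y$ be the amounts that $q$ adds to $x_m,y_m$. They are zero unless $q$ is an instruction on that counter. Slot $m$ runs as follows.
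\begin{enumerate}
\item \PI{} announces $y'\in[M]$ by leaving a path after $y'+1$ vertices.
\item Write $y=y'+\Delta_y$ in dimension $n$.
\item Read a value $x'$ from dimension $m$, and write $x'+\Delta_x$ there.
\item Wait $M+\Delta_y$.
\item Read a value $x''$ from dimension $m$, and write $x''$ there.
\item Read a value $y''$ from dimension $n$, and wait $M-y''$.
\end{enumerate}
If $q$ is an instruction on $x_m$ or $y_m$, then $x'$ or $y'$ determines the next state. A value out of range, or the state $\bot$, leads to the sink. The game starts with a path without choices or exits. It carries the priorities of a round in which nothing is added and all announced and read values are the initial ones.

A vertex stores $q$, the next state if known, its place in the above program, and at most one number bounded by $2M$. There are thus $\bigO(Q^2M)$ vertices and edges.

Let $B=2M+10$ and $\lambda=(n-2)B+M+8$. A slot has
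\[
(y'+1)+1+3+(M+\Delta_y)+3+(2+M-y'')=B+(y-y'')
\]
vertices. Consider the stretch from the write in Step~5 of slot $m$ to the end of the read in Step~3 of slot $m$ in the next round. Let $y'_{\rm new}$ be the value announced in that later slot, and let $\Sigma$ be the total length of the $n-2$ slots in between. The stretch has
\begin{equation}\label{eq:stretch}
1+(2+M-y'')+\Sigma+1+(y'_{\rm new}+1)+1+2=\lambda+(y'_{\rm new}-y'')+(\Sigma-(n-2)B)
\end{equation}
vertices. We regard the last value written in dimension $m$ as the value of $x_m$, and the last $y$ of slot $m$ as the value of $y_m$.

\medskip
$(a)$ Suppose that \PI{} wins the lossy game. He follows his winning strategy, announcing as $x'$ and $y'$ the counter values after the losses it prescribes. He always takes $x''=x'+\Delta_x$ and $y''=y$. Then each read closes the pending window of its dimension, and each slot has length $B\leq\lambda$. The windows of Steps 2 and 3 close within their slot. Those of Step~5 have length at most $\lambda$ by~\eqref{eq:stretch}. An exit closes all windows still pending at the next position. So no window is bad, and after a restart he begins afresh.

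\medskip
$(b)$ Suppose that \PII{} wins the lossy game. Say that \PI{} \emph{overstates} if he reads more than was last written in that dimension, or announces $y'>y_m$. Until this happens, the rounds describe a play of the lossy game, and \PII{} follows his winning strategy. So the play reaches the sink, or \PI{} overstates.

Consider the first overstatement. If it is a read in dimension $m$, the pending window stays open. \PII{} exits and loops $\lambda$ times on $w_m$, which makes that window bad. If it is an announcement, then all earlier slots had $y''\leq y$. Hence $\Sigma\geq(n-2)B$ and $y'_{\rm new}>y''$, so the stretch~\eqref{eq:stretch} is longer than $\lambda$. Its window is bad, and \PII{} exits at the next read, unless the sink is reached first. In both cases he restarts and repeats. Every resulting play has infinitely many bad windows.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:multi}, Item~4]
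Let $k=2n-3$, assume $\varepsilon<1$, and choose rationals $k-\varepsilon<\kappa'<\kappa<k$. By the time hierarchy, some language is decidable in time $\bigO(2^{\kappa\ell})$ but not in time $\bigO(2^{\kappa'\ell})$. Lemmas~\ref{lem:ram}, \ref{lem:lossy} and~\ref{lem:window} apply in turn, since $k+1=2n-2$. In time $2^\ell\poly(\ell)$, they map an input of length $\ell$ to an $n$-dimension game of size $s\leq2^\ell\poly(\ell)$. In either variant, \PII{} wins this game if and only if the input is in the language.

An algorithm running in time $\bigO(s^{k-\varepsilon})$ would therefore decide the language in time $2^{(k-\varepsilon)\ell}\poly(\ell)=\bigO(2^{\kappa'\ell})$, a contradiction.\qed
\end{proof}

\end{document}
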